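\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=160mm,totalheight=245mm]{geometry}

\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\title{\Large The Lambda Inequality beyond a Single Complementary Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Luo and Yao quantified the Torhorst Theorem by showing that $\lambda_L\le\lambda_K$ whenever a compactum $L$ lies on the boundary of one complementary domain of a planar compactum $K$. We prove this inequality for every $L\subset K$ that can be cut into small pieces along finitely many such boundaries and finitely many points. We also replace the inclusion by any finite-to-one map, allow ordinal values, and lower the upper bound. For compacta $L$ covered by the boundaries of complementary domains of diameters at most $\delta_1,\delta_2,\ldots$, we find all possible pairs $(\lambda_L(x),\lambda_K(x))$. The inequality always holds if and only if $\sum\delta_i<\infty$, and for a divergent series exactly one constraint survives. Finally, we obtain a new lambda equality and answer a question of Feng, Luo and Yao on $\lambda_K$ and $\lambda_{\partial K}$.

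\textbf{Keywords.} \emph{Lambda Function, Torhorst Theorem, Core Decomposition}

\textbf{Mathematics Subject Classification: 54F15, 54D05, 30D40.}
\end{abstract}

\section{Lambda Function and Torhorst Theorem}

The lambda function $\lambda_K$ of a compact set $K\subset\Ch$, introduced by Feng, Luo and Yao \cite{FLY}, counts at each point the layers of non-local connectedness of $K$. Their main theorem turns a classical result of Torhorst \cite{Torhorst} into an inequality. By a \emph{complementary domain} of $K$ we mean a component of $\Ch\setminus K$.

\begin{theorem*}[Torhorst Theorem]
If $U$ is a complementary domain of a locally connected continuum in $\Ch$, then $\partial U$ is locally connected.
\end{theorem*}

We need some terminology. All maps are continuous, and $\Ch$ carries the spherical distance $\rho$. A map between compact metric spaces is \emph{monotone} if it is onto and has connected fibers, and \emph{light} if its fibers are totally disconnected. A family of sets is \emph{null} if, for each $\varepsilon>0$, only finitely many members have diameter above $\varepsilon$. A compact metric space is a {\bf Peano compactum} if its components are locally connected and form a null family. A planar compactum is an {\bf $E$-compactum} if its complementary domains form a null family.

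Loridant, Luo and Yang \cite[Theorem 7]{LLY} proved that every compactum $K\subset\Ch$ has a finest upper semi-continuous decomposition into continua whose quotient is a Peano compactum. Its elements are the {\bf atoms} of $K$, and the quotient is the \emph{Peano model} of $K$. Thus a monotone map of $K$ onto a Peano compactum is constant on each atom.

For $x\in K$ put $K^0(x)=K$, let $K^{\gamma+1}(x)$ be the atom of $K^\gamma(x)$ containing $x$, and take intersections at limit ordinals. This decreasing family of compacta becomes constant at a countable ordinal.

\begin{definition*}[Lambda Function]
For $x\in K$, let $\lambda_K(x)$ be the least ordinal $\alpha$ with $K^{\alpha+1}(x)=\{x\}$, and let $\lambda_K(x)=\infty$ if there is none. For $x\notin K$ put $\lambda_K(x)=0$.
\end{definition*}

The values lie in the set $\Oc$ consisting of the countable ordinals and a largest element $\infty$. Replacing every infinite value by $\infty$ gives the function of \cite{FLY}, so our inequalities $\lambda_L\le\lambda_K$ and equalities $\lambda_L=\lambda_K$ hold for that function too. In its terms, the main result of \cite{FLY} is the following.

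\begin{theorem*}[{Lambda Inequality \cite[Theorems 1 and 2]{FLY}}]
If $U$ is a complementary domain of a compactum $K$ and $L\subset\partial U$ is compact, then no atom of $L$ meets two atoms of $K$, and $\lambda_L\le\lambda_K$.
\end{theorem*}

Atoms generalize the models that Blokh, Curry and Oversteegen built for boundaries of planar domains \cite{BCO11,BCO13}. They are respected by branched coverings \cite{LYY} and have recently been defined on closed surfaces \cite{LTYZ}. The lambda function of fractal squares is studied in \cite{CKLY}, where the inequality is still quoted for a single domain, and we know of no stronger form of it. The Torhorst Theorem itself does have a classical strengthening. A continuum is \emph{aposyndetic} if, for any points $y\ne y'$, some subcontinuum is a neighborhood of $y$ and misses $y'$. Whyburn \cite{Whyburn39} proved the Torhorst Theorem for semi-locally connected continua, and by Jones \cite{Jones} these are the aposyndetic ones.

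Some hypothesis on $L\subset K$ is needed, since even $L=\partial K$ can violate the inequality \cite[Example 6.5]{FLY}. Our purpose is to find out how many complementary domains $L$ may use, and what remains true when it uses all of them.

\section{Main Results}

Below, $K$ and $L$ are nonempty compact subsets of $\Ch$. Our basic hypothesis is topological.

\begin{definition*}
A subset of $K$ is {\bf thin in $K$} if it is covered by finitely many points and the boundaries of finitely many complementary domains of $K$. A compactum $M\subset K$ is {\bf rim-thin in $K$} if each of its points has arbitrarily small open neighborhoods $O\subset\Ch$ such that $M\cap\partial O$ is thin in $K$.
\end{definition*}

Call a map on $K$ {\bf admissible} if it is a monotone map onto a Peano compactum or onto an aposyndetic continuum.

\begin{mainthm}\label{atoms}
Let $f:L\to K$ be a finite-to-one map such that $f(L)$ is rim-thin in $K$. For every admissible map $g$ on $K$, the map $g\circ f$ is constant on each atom of $L$. In particular, $f$ sends each atom of $L$ into an atom of $K$.
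\end{mainthm}

For $x\in K$, consider chains of compacta $K=K_0\supset K_1\supset\cdots\supset K_{\alpha+1}=\{x\}$ in which $K_{\gamma+1}$ is a fiber of an admissible map on $K_\gamma$, and intersections are taken at limit ordinals. Let $\mu_K(x)$ be the least possible $\alpha$, or $\infty$ if there is no such chain. Choosing atoms at every step shows that $\mu_K(x)\le\lambda_K(x)$.

\begin{mainthm}\label{inequality}
Let $f:L\to K$ be a finite-to-one map such that $f(L)$ is rim-thin in $K$. Then
\[
\lambda_L(x)\le\mu_K(f(x))\le\lambda_K(f(x))\qquad(x\in L).
\]
A compactum $M\subset K$ is rim-thin in $K$ whenever there are complementary domains $U_i$ of $K$ such that $\sum_i\diam U_i<\infty$ and $M\setminus\bigcup_i\partial U_i$ has finite one-dimensional Hausdorff measure.
\end{mainthm}

The inclusion of a compactum $L\subset\partial U$ gives the inequality of \cite{FLY}. Even there the bound is improved, since one can have $\mu_K=0$ and $\lambda_K=\infty$ on all of $K$ (Example \ref{sharp}). As $\mu_K$ vanishes on aposyndetic continua, Whyburn's theorem is also a special case.

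Next we drop all restrictions on the domains. A point of $K$ is \emph{buried} if it lies on the boundary of no complementary domain of $K$.

\begin{mainthm}\label{countable}
Let $f:L\to K$ have countable fibers, and let $f(L)$ contain at most countably many buried points of $K$. If $x\in L$ and $\lambda_K(f(x))$ is a countable ordinal, then so is $\lambda_L(x)$.
\end{mainthm}

For compacta without buried points, Theorems \ref{inequality} and \ref{countable} are all that can be deduced from upper bounds on the diameters. Given positive numbers $\delta_1,\delta_2,\ldots$, call $(\beta,\alpha)\in\Oc^2$ \emph{realizable} if there are compacta $K,L$, a point $x$, and finitely or infinitely many complementary domains $U_1,U_2,\ldots$ of $K$ with
\[
\diam U_i\le\delta_i,\qquad x\in L\subset\bigcup_i\partial U_i,\qquad\lambda_L(x)=\beta,\qquad\lambda_K(x)=\alpha.
\]

\begin{mainthm}\label{range}
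If $\sum\delta_i<\infty$, then $(\beta,\alpha)$ is realizable if and only if $\beta\le\alpha$. If $\sum\delta_i=\infty$, then $(\beta,\alpha)$ is realizable if and only if $\beta\ne\infty$ or $\alpha=\infty$.
\end{mainthm}

We turn to equality. The identity $\lambda_K=\sup_U\lambda_{\partial U}$ is proved in \cite[Theorem 3]{FLY} in three cases, but it can fail for a continuum with five complementary domains \cite[Example 6.4]{FLY}. Rim-thin sets restore equality there and in many other situations. Call a complementary domain $U$ \emph{wild} if $\partial U$ is not a Peano compactum. Let $\Ac_K$ be the algebra of continuous real functions on $\Ch$ that are constant on $\partial U$ for all but finitely many wild $U$.

\begin{mainthm}\label{equality}
Let $K$ be an $E$-compactum such that $\Ac_K$ separates the points of $\Ch$. Then every $x\in K$ lies in a compactum $L$, rim-thin in $K$, with $\lambda_L(x)=\mu_K(x)=\lambda_K(x)$. The algebra $\Ac_K$ separates points if the wild domains have summable diameters, or if they have pairwise disjoint boundaries.
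\end{mainthm}

After their Example 6.6, the authors of \cite{FLY} ask whether $\lambda_K\ge\lambda_{\partial K}$ can hold everywhere, with strict inequality somewhere on $\partial K$. It can, and the gap is arbitrary.

\begin{mainthm}\label{boundary}
For every nonzero $\alpha\in\Oc$ there is a continuum $K\subset\Ch$ such that $\lambda_{\partial K}=\min\{\lambda_K,1\}$ everywhere and $\lambda_K(x)=\alpha$ for some $x\in\partial K$.
\end{mainthm}

\begin{rem}
In Theorem \ref{inequality}, finite fibers cannot be weakened to countable fibers, nor finite measure to $\sigma$-finite measure. Theorem \ref{countable} fails for light maps, and Theorem \ref{equality} fails for general $E$-compacta. See Examples \ref{sharp} and \ref{bd}. Rim-thinness is of course not necessary for an individual pair, as $L=K$ shows.
\end{rem}

Section \ref{s-ineq} contains the proofs of Theorems \ref{atoms} and \ref{inequality}. Theorems \ref{countable} and \ref{equality} are proved in Sections \ref{s-count} and \ref{s-eq}. The examples of Section \ref{s-ex} yield Theorems \ref{range} and \ref{boundary}.

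\section{The Lambda Inequality for Rim-Thin Sets}\label{s-ineq}

This section proves Theorems \ref{atoms} and \ref{inequality}. We use standard continuum theory from \cite{Nadler}, including boundary bumping. Preimages of continua under monotone maps are continua. Every map on a compact metric space factors as $\ell\circ m$, where $\ell$ is light and the monotone map $m$ collapses the components of the fibers. A compact set $\Gamma$ \emph{separates} two sets if they lie in different components of $\Ch\setminus\Gamma$.

If $K'\subset K$ and $U$ is a complementary domain of $K$, then $K'\cap\partial U$ lies on the boundary of the complementary domain of $K'$ containing $U$. This gives a heredity property.
\begin{itemize}
\item[(H)] A subset of $K'$ that is thin or rim-thin in $K$ remains so in $K'$. A buried point of $K'$ is a buried point of $K$.
\end{itemize}

The first two lemmas are known in substance. The first is the argument by which \cite{BCO13} obtains finitely Suslinian quotients.

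\begin{lemma}\label{null}
Let $m:L\to X$ be monotone, and let $\Phi$ map $X$ into a metric space. Suppose that $\diam\Phi(C_n)\to0$ for every sequence of pairwise disjoint continua $C_n\subset X$. Then $\Phi\circ m$ is constant on each atom of $L$.
\end{lemma}
\begin{proof}
Write $\Phi=\ell'\circ m'$ with $m':X\to X'$ monotone and $\ell'$ light. Suppose pairwise disjoint continua in $X'$ converge to $C$ in the Hausdorff metric. The hypothesis, applied to their preimages, shows that $\ell'$ is constant on $C$, so $C$ is a point. Hence the components of $X'$ form a null family. They contain no non-degenerate continuum of convergence, so they are locally connected \cite[Chapter V]{Nadler}. Thus $m'\circ m$ is a monotone map onto a Peano compactum.
\end{proof}

\begin{lemma}\label{Ecomp}
Let $K$ be an $E$-compactum. If a map of $K$ into a metric space is constant on each atom of $\partial U$, for every complementary domain $U$, then it is constant on each atom of $K$.
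\end{lemma}
\begin{proof}
By \cite[Theorem 7]{LLY}, the atoms of any planar compactum $K$ form the finest upper semi-continuous decomposition into continua that splits no pair of its Sch\"onflies relation $R_K$. By \cite[Lemma 4.2]{FLY}, for an $E$-compactum every pair of distinct points in $\overline{R_K}$ belongs to $\overline{R_{\partial U}}$ for some complementary domain $U$. Such a pair lies in one atom of $\partial U$. So the decomposition of $K$ into components of fibers of the given map splits no pair of $R_K$.
\end{proof}

The next lemma is our main tool. It is shown in \cite{BCO13} that the boundary of a domain cannot contain two disjoint continua joined by three pairwise disjoint continua. We need a finite set that meets all the joining continua, and we may only use information along one cut.

\begin{lemma}[Cut Lemma]\label{cut}
Let each of $Q_0,Q_1\subset K$ be a continuum or an increasing union of continua, and let a compact set $\Gamma$ separate them. Let $Z\subset\Gamma\cap K$ be a compact set covered by $N$ sets, each of which is a point or the boundary of a complementary domain of $K$. Then some set of at most $2N$ points of $Z$ meets every continuum $C\subset K$ with
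\begin{equation}\label{cross}
C\cap Q_0\ne\emptyset,\qquad C\cap Q_1\ne\emptyset,\qquad C\cap\Gamma\subset Z.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that some $C$ satisfies (\ref{cross}), so $Z\neq\emptyset$. Since $Z^{2N}$ is compact, it suffices to take finitely many such continua $C_1,\ldots,C_s$ and a small $\varepsilon>0$, and to find at most $2N$ points of $Z$ such that each $C_j$ comes within $\varepsilon$ of one of them. Replace $Q_0,Q_1$ by subcontinua that still meet every $C_j$, and let $\varepsilon$ be less than their distance from $\Gamma$. By a \emph{disk} we mean an open disk of radius $\varepsilon$ centered in $Z$. Put
\[
G=\Ch\setminus(Q_0\cup Q_1\cup C_1\cup\cdots\cup C_s).
\]
This open set contains every complementary domain of $K$, and together with the disks it covers $\Gamma$.

Choose a M\"obius coordinate in which $0\in Q_0$ and $\infty\in Q_1$. Call a loop \emph{essential} if it has nonzero winding number about $0$. Every neighborhood of $\Gamma$ contains an essential loop. (Take the squares of a fine grid that meet the closure of the component of $\Ch\setminus\Gamma$ containing $0$. One of the loops bounding their union is essential.) Hence there is an essential loop made of finitely many paths, each lying in $G$ or in a disk. Choose the loop and its subdivision so that the number $n$ of paths of the second kind is least. Label each of these $n$ paths by one of the $N$ covering sets that contains the center of its disk.

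Suppose that three paths have the same label. If the label is $\partial U$, their disks all meet $U$. Fix $v\in U$. Insert into each of the three paths a detour that runs inside its disk to a point of $U$, continues in $U$ to $v$, and returns the same way. If the label is a point $v$, insert detours to $v$ inside the disk. The winding number is unchanged. Cutting at the three visits to $v$ gives three loops, at least one of which is essential. But each of them has at most $(n-3)+2<n$ paths of the second kind, a contradiction.

Therefore $n\le2N$. An essential loop meets each continuum $Q_0\cup C_j\cup Q_1$. Our loop can do so only at a point of $C_j$ in one of its $n$ disks. The centers of these disks are the required points.
\end{proof}

The following lemma supplies $Q_0$ and $Q_1$. It is immediate when $g(K)$ is locally connected. For the general case we use prime ends, whose link with locally connected models comes from \cite{BCO11}.

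\begin{lemma}\label{columns}
Let $g$ be a monotone map of a non-degenerate continuum $K$ onto an aposyndetic continuum. Let $K^*$ be the complement in $\Ch$ of finitely many complementary domains of $K$. If $x\in K$, then every open set containing $g^{-1}(g(x))$ contains a continuum $Q\subset K^*$ that is a neighborhood of $x$ in $K^*$.
\end{lemma}
\begin{proof}
Let $U$ be a complementary domain of $K$; it is simply connected. We recall some facts from \cite[Chapter 2]{Pom}. The prime ends $\zeta$ of $U$ form a circle. Their impressions $I(\zeta)$ are continua that cover $\partial U$ and depend upper semi-continuously on $\zeta$. For each $\zeta$ there are crosscuts $c_n$ converging to a point $z\in\partial U$, and decreasing components $D_n$ of $U\setminus c_n$, with $I(\zeta)=\bigcap_n\overline{D_n}$.

We claim that $g(w)=g(z)$ for all $w\in I(\zeta)$. Otherwise, pulling back a continuum from $g(K)$, we find a continuum $P\subset K\setminus\{w\}$ that is a neighborhood of $z$ in $K$. Take a disk $B$ about $w$ with $\overline B\cap P=\emptyset$, and a point $p\in B\cap U$. For large $n$, the crosscut $c_n$ misses $B$ and has both ends in $P$, and $p\notin\overline{D_n}$. Then $c_n$ divides the complementary domain $U'\supset U$ of $P$ into two domains. Both have $c_n$ in their boundary, so each contains one of the two components of $U\setminus c_n$. But the connected set $B\subset U'\setminus c_n$ contains $p$ and meets $D_n$. This contradiction proves the claim.

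The monotone factor $m$ of $g|_{\partial U}$ therefore collapses every impression, and $\zeta\mapsto m(I(\zeta))$ maps the circle continuously onto $m(\partial U)$. So $m(\partial U)$ is locally connected, and $g$ is constant on each atom of $\partial U$.

Let $g^*$ be the quotient map of the continuum $K^*$ whose fibers are those of $g$ and the points of $K^*\setminus K$. By Lemma \ref{Ecomp}, $g^*$ factors through the Peano model of $K^*$, so $g^*(K^*)$ is locally connected. Let $Q$ be the preimage of a small continuum neighborhood of $g^*(x)$.
\end{proof}

\begin{proposition}\label{key}
Let $g$ be an admissible map on $K$, and let $D_n\subset K$ be continua containing points $x_n\to x$ and $y_n\to y$. Suppose that a compact set $\Gamma$ separates $g^{-1}(g(x))$ from $g^{-1}(g(y))$, and that $\Gamma\cap\bigcup_nD_n$ is thin in $K$. Then some point belongs to infinitely many $D_n$.
\end{proposition}
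\begin{proof}
We have $g(x)\ne g(y)$. So if $g(K)$ is a Peano compactum, infinitely many $g(D_n)$ lie in one component, and by (H) we may replace $K$ by its preimage. In either case we may thus assume that $K$ is a continuum and $g(K)$ is aposyndetic.

The closure $Z$ of $\Gamma\cap\bigcup_nD_n$ is covered by a finite set and the boundaries of finitely many complementary domains. Let $K^*$ be the complement of these domains. Lemma \ref{columns} gives continua $Q_0,Q_1\subset K^*$, separated by $\Gamma$, that are neighborhoods of $x$ and $y$ in $K^*$. All but finitely many $D_n$ satisfy (\ref{cross}). By Lemma \ref{cut}, applied to $K^*$, they all meet one finite set.
\end{proof}

\begin{corollary}\label{pointfinite}
Let $M$ be rim-thin in $K$, and let $g$ be an admissible map on $K$. If no point belongs to infinitely many of the continua $D_n\subset M$, then $\diam g(D_n)\to0$.
\end{corollary}
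\begin{proof}
Otherwise, along a subsequence, $D_n$ contains points $x_n\to x$ and $y_n\to y$ with $g(x)\ne g(y)$. Cover $g^{-1}(g(x))$ by finitely many open sets $O$ such that $\overline O$ misses $g^{-1}(g(y))$ and $M\cap\partial O$ is thin. Let $\Gamma$ be the boundary of their union, and apply Proposition \ref{key}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{atoms}}]
Let $C_n\subset L$ be pairwise disjoint continua. Since the fibers of $f$ are finite, no point belongs to infinitely many $f(C_n)$. Corollary \ref{pointfinite} gives $\diam g(f(C_n))\to0$. Now apply Lemma \ref{null} with $m$ the identity.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{inequality}}]
Let $K_0\supset\cdots\supset K_{\alpha+1}=\{f(x)\}$ be a chain as in the definition of $\mu_K(f(x))$. We show by induction that $f(L^\gamma(x))\subset K_\gamma$. The initial and limit steps are clear. If the inclusion holds for $\gamma$, then $f(L^\gamma(x))$ is rim-thin in $K_\gamma$ by (H). Theorem \ref{atoms}, applied to $f:L^\gamma(x)\to K_\gamma$, gives the inclusion for $\gamma+1$. Thus the continuum $L^{\alpha+1}(x)$ lies in a finite set, and $\lambda_L(x)\le\alpha$.

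For the second statement, fix $p\in M$ and put $u=\rho(p,\cdot)$. The intervals $u(\overline{U_i})$ have finite total length, so almost every $t$ lies in only finitely many of them. By Eilenberg's inequality \cite[Theorem 7.7]{Mattila}, a set of finite one-dimensional measure meets almost every level of a Lipschitz function in a finite set. Hence $M\cap u^{-1}(t)$ is thin for almost every $t>0$.
\end{proof}

\section{Compacta with Countably Many Buried Points}\label{s-count}

This section proves Theorem \ref{countable}. A thin cut may no longer exist, so we use Baire's theorem to find a place where the Cut Lemma applies locally. A \emph{height function} on a continuum is a map $h$ onto $[0,1]$ such that $\{h\le a\}$ and $\{h\ge a\}$ are connected for all $a\in[0,1]$.

\begin{lemma}\label{height}
If $y_0\ne y_1$ are points of a locally connected continuum $Y$, there is a height function on $Y$ with $h(y_0)=0$ and $h(y_1)=1$.
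\end{lemma}
\begin{proof}
Let $r(y)$ be the least diameter of a continuum containing $y_0$ and $y$, with the metric scaled so that $r(y_1)=1$. Let $h(y)$ be the maximum of $\min_Cr$ over the continua $C$ containing $y$ and $y_1$. On any continuum, $r$ and $h$ vary by at most its diameter, so both are continuous. Also $0\le h\le 1$, $h(y_0)=0$ and $h(y_1)=1$.

For $0<a\le1$, the set $\{r<a\}$ is connected, and $\{h\ge a\}$ is the component of its complement containing $y_1$. Removing from a connected space one component of the complement of a connected set leaves a connected set \cite[\S46, III]{Kuratowski}. So $\{h<a\}$ is connected. Hence so is $\{h\le a\}=\bigcap_{b>a}\overline{\{h<b\}}$ for every $a\in[0,1]$.
\end{proof}

\begin{lemma}\label{neighbors}
Let $h$ be a height function on a continuum $K\subset\Ch$. Suppose that $t$ is not an endpoint of the interval $h(\partial U)$ for any complementary domain $U$. Call two distinct complementary domains \emph{neighbors} if some continuum in $h^{-1}(t)$, possibly a point, meets both boundaries. Then each domain has at most two neighbors.
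\end{lemma}
\begin{proof}
Suppose that $U_0$ has three neighbors $U_1,U_2,U_3$. Choose $a<t<b$ with $[a,b]$ interior to all four intervals $h(\partial U_i)$. Accessible points are dense in $\partial U_i$, so $U_i$ has a crosscut $c_i$ from $\{h\le a\}$ to $\{h\ge b\}$. The domain $A$ between these two disjoint continua is doubly connected. Adding its two ends makes it a sphere, in which the $c_i$ are four arcs joining the ends and otherwise disjoint. After renumbering $U_1,U_2,U_3$, the arcs $c_0$ and $c_2$ lie in different components of $A\setminus(c_1\cup c_3)$. But if a continuum $e\subset h^{-1}(t)$ meets $\partial U_0$ and $\partial U_2$, then $U_0\cup e\cup U_2$ is a connected subset of $A\setminus(c_1\cup c_3)$ containing both arcs.
\end{proof}

\begin{proposition}\label{kernel}
Let $d\subset\Ch$ be a continuum that is its own only atom. Let $f:d\to K$ have countable fibers, and let $f(d)$ contain at most countably many buried points of $K$. Then $f(d)$ lies in one atom of $K$.
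\end{proposition}
\begin{proof}
Suppose not. By (H), we may replace $K$ by the preimage of the component of its Peano model that contains the image of $f(d)$. Pulling back the function of Lemma \ref{height} from this component, we get a height function $h$ on $K$ with $h(f(d))=[0,1]$. Write
\[
h\circ f=\ell\circ m,\qquad m:d\to X\ \text{monotone},\quad\ell:X\to[0,1]\ \text{light}.
\]
Call $t\in(0,1)$ \emph{good} if it satisfies the hypothesis of Lemma \ref{neighbors} and $f(d)\cap h^{-1}(t)$ contains no buried point. All but countably many $t$ are good. A continuum in $X$ \emph{crosses} $t$ if $\ell$ takes on it values both below and above $t$.

\smallskip
{\bf Claim.} For each good $t$ there are a point $w_t\in\ell^{-1}(t)$ and a neighborhood of $w_t$ in which every continuum crossing $t$ contains $w_t$.
\smallskip

The compact set $F=\ell^{-1}(t)$ is covered by the countably many closed sets $m(f^{-1}(\partial U))$. By Baire's theorem, there are a complementary domain $U$ and an open set $O\subset X$ with
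\[
\emptyset\ne O\cap F\subset m(f^{-1}(\partial U)).
\]
Let $Z$ be the part of $h^{-1}(t)$ lying on the boundaries of $U$ and its neighbors. By Lemma \ref{neighbors}, $Z$ is compact and thin. For $w\in O\cap F$, the continuum $f(m^{-1}(w))\subset h^{-1}(t)$ meets $\partial U$ and has no buried point, so it lies in $Z$.

Extend $h$ continuously to $\Ch$, and let $\Gamma$ be the level set of the extension at $t$. Put $Q_0=K\cap\{h<t\}$ and $Q_1=K\cap\{h>t\}$, and let $S\subset Z$ be the finite set given by Lemma \ref{cut}. If a continuum $C\subset O$ crosses $t$, then $f(m^{-1}(C))$ satisfies (\ref{cross}). Hence $C$ meets $T=m(f^{-1}(S))$, which is a countable compact subset of $F$. Let $w_t$ be an isolated point of $T\cap O$, or any point of $O\cap F$ if $T\cap O$ is empty. A neighborhood of $w_t$ in $O$ that misses $T\setminus\{w_t\}$ is as claimed.

\smallskip
Since $F$ is compact and totally disconnected, $w_t$ has a smaller open neighborhood $O_t$ whose boundary misses $F$. This boundary then misses $\ell^{-1}[a,b]$ for some rationals $0<a<t<b<1$. So $B=O_t\cap\ell^{-1}[a,b]$ is open and closed in $\ell^{-1}[a,b]$. A compact metric space has only countably many subsets that are open and closed. Hence one triple $(a,b,B)$ serves for all $t$ in an uncountable set $E\subset(a,b)$.

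Let $\nu$ be a probability measure on $\overline E$ that vanishes on points, and put $\varphi(s)=\min\{\nu[0,s],\nu[s,1]\}$. Define $\Phi=\varphi\circ\ell$ on $B$ and $\Phi=0$ on $X\setminus B$. This function is continuous, because $\varphi(a)=\varphi(b)=0$. It is not constant, because the open set $\{\varphi>0\}$ contains some $t\in E$, and then $\Phi(w_t)>0$. We will show that $\Phi$ satisfies the hypothesis of Lemma \ref{null}. Then $\Phi\circ m$ is constant on the atom $d$, a contradiction.

If the hypothesis fails, there are pairwise disjoint continua $C_n\subset X$ whose images $\Phi(C_n)$ all contain an interval $[p,q]$ with $0<p<q$. By boundary bumping, some component $C_n'$ of $C_n\cap\{\Phi\ge p\}$ still has $[p,q]$ in its image. Then $C_n'\subset B$. Along a subsequence, the intervals $\ell(C_n')$ converge to an interval on which $\varphi$ is not constant. Its interior has positive measure $\nu$, so it contains some $t\in E$. Infinitely many $C_n'$ cross $t$, and so contain $w_t$. This contradicts their disjointness.
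\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{countable}}]
Let $d$ be the continuum at which the family $L^\gamma(x)$ becomes constant. It is its own only atom. By (H), Proposition \ref{kernel} and transfinite induction, $f(d)\subset K^\gamma(f(x))$ for all $\gamma$. If $\lambda_K(f(x))\ne\infty$, then $f(d)$ is a point. So $d$ is a countable continuum, and $d=\{x\}$.
\end{proof}

\section{On the Lambda Equality}\label{s-eq}

In this section $K$ is an $E$-compactum such that $\Ac_K$ separates points. By the Stone--Weierstrass theorem, $\Ac_K$ is uniformly dense. It is also closed under post-composition with continuous real functions. So for any two disjoint compact sets, some member of $\Ac_K$ equals $0$ on one and $1$ on the other.

For $u\in\Ac_K$, let $S_u$ be the union of the finitely many boundaries of wild domains on which $u$ is not constant. Call $t$ \emph{generic} for $u$ if $u$ is not identically $t$ on the boundary of any wild domain. All but countably many $t$ are generic.

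\begin{lemma}\label{generic}
If $t$ is generic for $u\in\Ac_K$, then $d\cap u^{-1}(t)\subset S_u$ for every non-degenerate atom $d$ of $K$.
\end{lemma}
\begin{proof}
Suppose that $z\in d\setminus S_u$ and $u(z)=t$. Choose $z'\in d\setminus\{z\}$, and $v\in\Ac_K$ with $v(z)=1$ and $v=0$ on $S_u\cup\{z'\}$. On the boundaries that make up $S_v$, the function $u$ takes constant values $t_1,\ldots,t_k$, all different from $t$. So $v\prod_j(u-t_j)$ is constant on the boundary of every wild domain. The other boundaries have only degenerate atoms. By Lemma \ref{Ecomp}, this function is constant on $d$. But it vanishes at $z'$ and not at $z$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{equality}}]
Let $d=K^1(x)$. If $d=\{x\}$, take $L=\{x\}$. Otherwise let $\mathcal I$ be the family of wild domains whose boundaries meet $d$, and put
\[
L=d\cup\bigcup_{U\in\mathcal I}\partial U,\qquad K^*=\Ch\setminus\bigcup_{U\in\mathcal I}U.
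\]
The set $L$ is compact because $\mathcal I$ is null. Lemma \ref{generic} gives $L\cap u^{-1}(t)\subset S_u$ for generic $t$. Using neighborhoods of the form $\{u>t\}$, we see that $L$ is rim-thin in $K$. So $L^1(x)\subset d$ by Theorem \ref{atoms}. It remains to show that $d$ lies in one atom of $L$. Then $\lambda_L(x)=\lambda_K(x)$, and by Theorem \ref{inequality} both equal $\mu_K(x)$.

Each $U\in\mathcal I$ is a complementary domain of both $L$ and $K^*$. By Theorem \ref{atoms}, every atom of $\partial U$ lies in an atom of $L$ and in an atom of $K^*$. Apply Lemma \ref{Ecomp} to the quotient map of $K^*$ that collapses the atoms of $L$. It shows that every non-degenerate atom of $K^*$ lies in an atom of $L$. So it suffices to prove that the projection $g$ of $K^*$ onto its Peano model is constant on $d$.

For $p,q\in K$, write $p\sim q$ if they lie in the same atom of $K$ and, in case this atom is $d$, also $g(p)=g(q)$. This equivalence relation splits no atom of any $\partial U$. Indeed, such an atom lies in an atom of $K$, and if it is non-degenerate and lies in $d$, then $U\in\mathcal I$. If $\sim$ is closed, Lemma \ref{Ecomp} applied to its quotient map shows that $g$ is constant on $d$.

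Suppose that $\sim$ is not closed, so that $p_n\sim q_n$, $p_n\to p$, $q_n\to q$ and $p\not\sim q$. Then $p,q\in d$ and $g(p)\ne g(q)$. For large $n$, the points $p_n,q_n$ lie in a non-degenerate atom $d_n\ne d$ of $K$. By upper semi-continuity, a compact set disjoint from $d$ meets $d_n$ for only finitely many $n$. In particular, no point belongs to infinitely many $d_n$. Take $u\in\Ac_K$ equal to $0$ on $g^{-1}(g(p))$ and to $1$ on $g^{-1}(g(q))$. Put $\Gamma=u^{-1}(t)$ for a generic $t\in(0,1)$. By Lemma \ref{generic}, $\Gamma\cap d_n\subset S_u$. For large $n$, the atom $d_n$ misses those boundaries in $S_u$ that do not come from $\mathcal I$. After finitely many terms are dropped, $\Gamma\cap\bigcup_nd_n$ is therefore thin in $K^*$. This contradicts Proposition \ref{key}.

Finally we check the two sufficient conditions. Let $p\ne q$ be points of $\Ch$, and let $U_1,U_2,\ldots$ be the wild domains. If their boundaries are disjoint, collapse each boundary that misses $\{p,q\}$ to a point. These boundaries form a null family, so the quotient is metrizable, and a function on it separates $p$ from $q$. If the diameters are summable, choose $N$ with $\sum_{i>N}\diam U_i<\rho(p,q)$. Put $u=\rho(p,\cdot)$, and let $\psi(s)$ be the Lebesgue measure of $[0,s]\setminus\bigcup_{i>N}u(\overline{U_i})$. Then $\psi\circ u$ belongs to $\Ac_K$, vanishes at $p$ and is positive at $q$.
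\end{proof}

\section{Examples}\label{s-ex}

We compute atoms with Lemma \ref{Ecomp} and two observations.
\begin{itemize}
\item[(A)] Let $D\subset M$ be planar compacta. If each point of $M\setminus D$ has a finite graph as a neighborhood in $M$, then each such point is an atom of $M$.
\item[(B)] If $U$ is a complementary domain of $K$, then any Hausdorff limit of pairwise disjoint continua in $\partial U$ lies in one atom of $K$.
\end{itemize}
For (A), apply Lemma \ref{null} to the map collapsing $D$. Its hypothesis holds by boundary bumping, since disjoint continua in a finite graph form a null family. Observation (B) is a case of Corollary \ref{pointfinite}.

\begin{exam}\label{fans}
For a compact nowhere dense set $T\subset[0,1]$, consider the fan
\[
F(T)=\{0\}\cup\{re^{{\bf i}\theta}:0\le r\le1,\ \theta\in T\}.
\]
It is the boundary of its only complementary domain. By (A) and (B), its atom at $0$ is $F(T')$, where $T'$ is the set of accumulation points of $T$. Hence $F(T)^\gamma(0)$ is the fan over the $\gamma$-th Cantor--Bendixson derivative of $T$. For a countable ordinal $\alpha$, let $T_\alpha\subset[0,1]$ denote a compact well-ordered set of type $\omega^\alpha+1$. Let $T_\infty$ denote a Cantor set. Then $\lambda_{F(T_\alpha)}(0)=\alpha$ for all $\alpha\in\Oc$.
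\end{exam}

\begin{proof}[{\bf Proof of Theorem \ref{range}}]
The conditions are necessary by Theorems \ref{inequality} and \ref{countable}.

Let $\beta\le\alpha$. We can choose $T_\beta\subset T_\alpha$. For small $\varepsilon$, put $K=\varepsilon F(T_\alpha)\cup\{|z|=2\varepsilon\}$ and $L=\varepsilon F(T_\beta)$. Let $U_1$ be the complementary domain inside the circle. This realizes $(\beta,\alpha)$ at $x=0$.

It remains to treat $\alpha<\beta<\infty$ when $\sum\delta_i=\infty$. Let $L=F(T_\beta)$, and list its radial segments as $J_1,J_2,\ldots$. Since $T_\beta$ is well-ordered, each $J_k$ borders, on its counterclockwise side, an open sector of the right half-plane that misses $L$. These sectors are pairwise disjoint. For every $k$ we have $\sum_i\min\{\delta_i,1/k\}=\infty$. So, using the next unused indices $i$, we can cut $J_k$ into finitely many segments of diameters less than $\min\{\delta_i,1/k\}$. On each of them erect an open isosceles triangle $U_i$. Make it so flat that it lies in the sector and $\diam U_i\le\min\{\delta_i,1/k\}$. Put
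\[
W=\{|z|<2,\ \operatorname{Re}z<0\}\setminus(-F(T_\alpha)),\qquad K=\Ch\setminus\Big(W\cup\bigcup_iU_i\Big).
\]
Then $K$ is an $E$-compactum with complementary domains $W,U_1,U_2,\ldots$, and $L\subset\bigcup_i\partial U_i$. By (A), the non-degenerate atoms of their boundaries lie in $-F(T_\alpha')$. Lemma \ref{Ecomp} and (B) give $K^1(0)=-F(T_\alpha')$. Hence $\lambda_K(0)=\alpha$, while $\lambda_L(0)=\beta$.
\end{proof}

\begin{exam}\label{sharp}
The map $z\mapsto|z|$ from $F(T_1)$ onto $[0,1]$ has countable fibers and violates the inequality of Theorem \ref{inequality}. So does the inclusion of $F(T_1)$, a set of $\sigma$-finite length, in $K=\Ch$. The light map $z\mapsto|z|$ on $F(T_\infty)$ violates the conclusion of Theorem \ref{countable}.

Now let $K$ be the union of the segments joining ${\bf i}$ and $-{\bf i}$ to the points of the ternary Cantor set. Every point has arbitrarily small open neighborhoods in $K$ with connected complement. So $K$ is aposyndetic, and $\mu_K=0$. If the Peano model of $K$ were non-degenerate, we could pull back from it a continuum that has interior in $K$ and misses $\pm{\bf i}$. No such continuum exists, so $\lambda_K=\infty$ on $K$.
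\end{exam}

The last example proves Theorem \ref{boundary}. We build a locally connected continuum $D$ that is a single atom of $\partial K$, but splits into non-degenerate atoms of $K$, one of which is prescribed.

\begin{exam}\label{bd}
Let $X\subset\Ch$ be a non-degenerate continuum with empty interior and connected complement. Identify $\Ch\setminus X$ with the open unit disk by a homeomorphism, and use polar coordinates $(r,\theta)$ there. Choose radii $0<r_1<r_2<\cdots\to1$, and cut each ring $\{r_n\le r\le r_{n+1}\}$ along radial segments into finitely many closed polar rectangles. Do this so finely that the rectangles form a null family in $\Ch$. \emph{Mark} one rectangle in each ring, keeping the marked rectangles pairwise disjoint.

For each gap $J$ of the ternary Cantor set, of length $3^{-k}$, cut $J\times[0,1]$ into $3^k$ squares. Copy this pattern into every unmarked rectangle, affinely in $(r,\theta)$ and with the first coordinate radial. The interiors of the copied squares, together with $\{r<r_1\}$, are the \emph{unmarked cells}. The interiors of the marked rectangles are the \emph{marked cells}. The cells form a null family of disjoint Jordan domains. The complement $D$ of their union is a nowhere dense continuum, and it is locally connected by Lemma \ref{Ecomp}.

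Let $\kappa$ be the Cantor function. Define a map $c:D\to[1,\infty]$ by
\[
c=n+\kappa\Big(\frac{r-r_n}{r_{n+1}-r_n}\Big)\ \text{ on the $n$-th ring},\qquad c=\infty\ \text{ on }X.
\]
Its fibers are non-degenerate continua of four kinds:
\begin{itemize}
\item[(1)] ladders, each a connected finite union of boundaries of unmarked cells;
\item[(2)] circular arcs, each a limit of ladders;
\item[(3)] the circles $\{r=r_n\}$, of which the first bounds an unmarked cell and each of the others is the union of two intersecting limits of ladders;
\item[(4)] the continuum $X$, which is the limit of these circles.
\end{itemize}
The boundary of each unmarked cell lies in one fiber. Conversely, a closed equivalence relation that splits none of these boundaries splits no fiber.

In each unmarked cell $V$, choose a ray $\sigma_V$ that spirals onto $\partial V$. In each marked cell $V$, choose a chain of disjoint Jordan domains, called \emph{beads}, strung along such a spiral. The beads have diameters tending to zero and accumulate only on $\partial V$. The closures of consecutive beads share one point, and all other pairs of closures are disjoint. Let $K$ be the complement of all the beads and all the domains $V\setminus\sigma_V$. These domains are disjoint, simply connected and form a null family. So $K$ is a continuum and an $E$-compactum. Its boundary consists of $D$, the rays, and the boundaries of the beads.

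By (B), the boundary of an unmarked cell lies in one atom of $K$, and in one atom of $\partial K$. Hence the same is true of each fiber of $c$. On the other hand, (A) shows that Lemma \ref{Ecomp} applies to the quotient map of $K$ that collapses the fibers of $c$. So these fibers are exactly the non-degenerate atoms of $K$. Except for $X$, they are finite graphs.

For a marked cell $V$, removing the closed beads from $V$ leaves a complementary domain of $\partial K$. By (B), $\partial V$ lies in one atom of $\partial K$. If $V$ is in the $n$-th ring, then $\partial V$ meets $c^{-1}(s)$ for all $n\le s\le n+1$. So $D\setminus X$, and therefore its closure $D$, lies in one atom of $\partial K$. By (A), all other atoms of $\partial K$ are points. Consequently,
\[
\lambda_{\partial K}(x)=\begin{cases}1&x\in D,\\0&x\notin D,\end{cases}\qquad\qquad
\lambda_K(x)=\begin{cases}1+\lambda_X(x)&x\in X,\\1&x\in D\setminus X,\\0&x\notin D.\end{cases}
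\]
Every nonzero $\alpha\in\Oc$ has the form $1+\beta$, where $1+\infty=\infty$. Taking $X=F(T_\beta)$ and $x=0$ proves Theorem \ref{boundary}.

The map of $K$ that collapses $D$ factors through the Peano model, so it is admissible. As $D$ is locally connected, $\mu_K\le1$. By Theorem \ref{inequality}, $\lambda_L\le1$ for every $L$ that is rim-thin in $K$. Thus the hypothesis on $\Ac_K$ cannot be removed from Theorem \ref{equality}.
\end{exam}

\end{document}
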